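\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{ques}{Question}
\newcommand{\N}{\mathcal N}

\begin{document}
\setlength{\baselineskip}{16pt}
\title[Functionally balanced topological groups]
{Characterization of functionally balanced topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a topological group. It is called balanced if its left and
right uniformities coincide, and functionally balanced if these
uniformities have the same bounded uniformly continuous real-valued
functions. Itzkowitz's problem asks whether the two properties are
equivalent. This was known for several classes of groups, including
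locally compact, metrizable and locally connected groups. We prove it
for all topological groups. More precisely, let $S\subseteq G$ have
non-empty interior and let $\kappa$ be an infinite cardinal. We show
that if all subsets of $S$ of cardinality $\leq\kappa$ are left neutral,
then they are all left thin. The assumption on the interior is needed.
\end{abstract}

\section{Introduction}
Let $G$ be a topological group with unit element $e$, and let $\N$ be
the family of all symmetric open neighborhoods of $e$. The
\textit{left uniformity} of $G$ is generated by the sets
$\{(x,y):x^{-1}y\in V\}$, and the \textit{right uniformity} by the sets
$\{(x,y):yx^{-1}\in V\}$, where $V\in\N$. Thus a function
$f:G\to\mathbb R$ is \textit{left uniformly continuous} if for each
$\varepsilon>0$ there is $V\in\N$ such that $|f(xv)-f(x)|<\varepsilon$
for all $x\in G$ and $v\in V$. \textit{Right uniform continuity} is
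defined with $vx$ in place of $xv$.

The group $G$ is \textit{balanced}, or a \textit{SIN group}, if the two
uniformities are equal. It is \textit{functionally balanced}, or an
\textit{FSIN group}, if every bounded left uniformly continuous
real-valued function on $G$ is right uniformly continuous. Because
inversion interchanges the two uniformities, the two classes of bounded
functions then coincide. If the same condition holds without the word
``bounded'', then $G$ is \textit{strongly functionally balanced}.

A balanced group is strongly functionally balanced, and hence
functionally balanced. The converse is known in the following classical
cases.

\begin{thm}
A functionally balanced group $G$ is balanced in each of the following
cases{\em:}
\begin{enumerate}[leftmargin=*,label={\em(\arabic*)},parsep=0pt,topsep=5pt]
\item $G$ is locally compact {\em(\cite{I1,I2,Mi,P});}
\item $G$ is metrizable {\em(\cite{P});}
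\item $G$ is locally connected {\em(\cite{MNP})}.
\end{enumerate}
\end{thm}

The general case is known as Itzkowitz's problem \cite{I1,I2}. It is the
subject of the survey \cite{BT3}; see also \cite{MP}.

\begin{ques}
Is every functionally balanced topological group balanced?
\end{ques}

Later work gave further partial answers. We quote two of them and refer
to \cite{BB,BT1} for others.

\begin{thm}[\cite{BT2}]
Suppose that for every discontinuous function $f:G\to\mathbb R$ there is
a precompact set $A\subseteq G$ such that $f|_A$ has no continuous
extension to $G$. If $G$ is functionally balanced, then it is balanced.
\end{thm}

\begin{thm}[\cite{S}]
Let $G$ be a functionally balanced group whose $G_\delta$-subsets are
open. Then $G$ is strongly functionally balanced. If, in addition, $G$
is covered by at most $2^{\aleph_0}$ translates of each neighborhood of
$e$, then $G$ is balanced.
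\end{thm}

One way to prove such results is to show that the bounded uniformly
continuous functions determine the one-sided uniformities of the group.
Bouziad \cite{B} showed that this approach has its limits: a group need
not be proximally fine in its right uniformity. Mbombo and Pestov
\cite{MP} proposed automorphism groups of uncountable homogeneous
structures as a possible source of counterexamples to Question~1. They
proved the theorem below. In it, $\mathbb U_{\mathfrak m}$ is Kat\v etov's
universal $\mathfrak m$-homogeneous metric space of weight
$\mathfrak m$, and property (OB) means that all continuous
left-invariant pseudometrics are bounded.

\begin{thm}[\cite{MP}]\label{mp}
Let $\mathfrak m$ be an uncountable cardinal with
$\sup\{\mathfrak m^{\mathfrak n}:\mathfrak n<\mathfrak m\}=\mathfrak m$,
and give $\mathrm{Iso}(\mathbb U_{\mathfrak m})$ the topology of
pointwise convergence. Every subgroup of
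$\mathrm{Iso}(\mathbb U_{\mathfrak m})$ which has density $<\mathfrak m$
and property {\em(OB)} is functionally balanced.
\end{thm}

We answer Question~1 affirmatively, with no assumption on $G$ and no
additional set-theoretic axiom. Our main result, Theorem~\ref{main}, is
stronger in two respects. It applies to any subset of $G$ with non-empty
interior, and it holds for each infinite cardinal separately.

Our first step has a parallel in Yamada's proof \cite{Y} that $F_4(X)$ is
Fr\'echet-Urysohn when $X$ is metrizable and its non-isolated points
form a compact set. The difficulty there lies in words
$axy^{-1}a^{-1}$ with $x$ close to $y$, because each conjugator $a$
imposes its own condition on $(x,y)$. In \cite[Lemma~3.2]{Y}, using a
construction from \cite{PY}, Yamada passes to a product $Z\times F(D)$ on
which the discrete group $F(D)$ acts through the second coordinate alone.
The conditions then occupy disjoint slices of the product and can be
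merged into one. In Lemma~\ref{label} we find such a product inside an
arbitrary topological group, and use its first coordinate to label the
conditions. The number of available labels is a local cardinal invariant
of the group. The second step is to show that this number always suffices
to encode a well-ordering near $e$. No result of \cite{Y} or \cite{PY} is
needed for the proofs.

All groups are Hausdorff. For general background on topological groups
and their uniformities, see \cite{AT,HR,RD}.

\section{Neutral subsets and thin subsets}
Let $G$ be a topological group. A set $A\subseteq G$ is
\textit{(left) neutral} if for each $V\in\N$ there is $U\in\N$ with
\[
UA\subseteq AV.
\]
It is \textit{(left) thin} if for each $V\in\N$ there is $U\in\N$ with
\[
Ua\subseteq aV\quad\text{for all }a\in A.
\]
We omit the word ``left''. Subsets of thin sets are thin, thin sets are
neutral, and $G$ is balanced if and only if $G$ itself is thin. A left
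translate of a neutral set is neutral, because $UA\subseteq AV$ implies
$(gUg^{-1})gA\subseteq gAV$.

We call a family $\{A_i:i\in I\}$ of subsets of $G$
\textit{equineutral} if for each $V\in\N$ there is one $U\in\N$ such that
$UA_i\subseteq A_iV$ for all $i\in I$. So a set is thin exactly when the
family of its singletons is equineutral.

Let $V\in\N$. A set $B$ is \textit{$V$-separated} if the sets $bV$,
$b\in B$, are pairwise disjoint. A set $T$ is
\textit{doubly $V$-separated} if the sets $VtV$, $t\in T$, are pairwise
disjoint. A set is \textit{left uniformly discrete} if it is
$V$-separated for some $V\in\N$, and \textit{Roelcke discrete} if it is
doubly $V$-separated for some $V\in\N$. Taking maximal subsets of these
two kinds, we obtain the following.

\begin{fact}\label{net}
Let $A\subseteq G$ and $V\in\N$. Then{\em:}
\begin{enumerate}[leftmargin=*,label={\em(\arabic*)},parsep=0pt,topsep=5pt]
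\item there is a $V$-separated set $B\subseteq A$ with
$A\subseteq BV^2${\em;}
\item there is a doubly $V$-separated set $T\subseteq A$ with
$A\subseteq V^2TV^2$.
\end{enumerate}
\end{fact}

Protasov and Saryev \cite{PS} proved that $G$ is functionally balanced if
and only if all its subsets are neutral. We use a local form of one half
of their criterion. Say that $f:G\to\mathbb R$ is
\textit{right uniformly continuous along} $S\subseteq G$ if for each
$\varepsilon>0$ there is $U\in\N$ such that $|f(ux)-f(x)|<\varepsilon$
for all $u\in U$ and $x\in S$.

\begin{lem}[cf.\ \cite{PS}]\label{ps}
Let $S\subseteq G$. If every bounded left uniformly continuous function
on $G$ is right uniformly continuous along $S$, then every subset of $S$
is neutral.
\end{lem}
\begin{proof}
Let $\emptyset\neq A\subseteq S$ and $V\in\N$. By
\cite[Theorem~8.2]{HR} there is a continuous left-invariant pseudometric
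$d$ on $G$ with $\{x:d(e,x)<1\}\subseteq V$. Put
$f(x)=\min\{1,d(x,A)\}$. Since $|f(xv)-f(x)|\leq d(e,v)$, the function
$f$ is left uniformly continuous. As $f$ vanishes on $A$, the hypothesis
gives $U\in\N$ such that $f(ua)<1$ for all $u\in U$ and $a\in A$. Hence
$UA\subseteq AV$.
\end{proof}

The next two lemmas reduce Question~1 to finding one thin neighborhood of
$e$. We do not claim them as new. This reduction, and the use of Roelcke
discrete sets in the problem, are found in the work of Bouziad and
Troallic; see \cite{BT1,BT2,BT3}. We prove them in the form we need.

\begin{lem}\label{roelcke}
Every neutral Roelcke discrete set is thin.
\end{lem}
\begin{proof}
Let $T$ be neutral and doubly $W$-separated, and let $V\in\N$. Choose
$U\in\N$ with $U\subseteq W$ and $UT\subseteq T(V\cap W)$. If $u\in U$
and $t\in T$, then $ut=t'v$ for some $t'\in T$ and $v\in V\cap W$. This
element lies in $WtW\cap Wt'W$, so $t'=t$. Thus $Ut\subseteq tV$.
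\end{proof}

\begin{lem}\label{extend}
Let $\kappa$ be an infinite cardinal, and let $Q\in\N$ be such that every
subset of $Q$ of cardinality $\leq\kappa$ is thin. If $A\subseteq G$,
$|A|\leq\kappa$ and every subset of $A$ is neutral, then $A$ is thin.
\end{lem}
\begin{proof}
Given $V_0\in\N$, choose $V\in\N$ with $V^5\subseteq V_0$ and
$V^2\subseteq Q$. By Fact~\ref{net}~(2) there is a Roelcke discrete set
$T\subseteq A$ such that each $a\in A$ can be written as
\[
a=x_at_ay_a,\quad\text{where } x_a,y_a\in V^2\text{ and }t_a\in T.
\]
By Lemma~\ref{roelcke} there is $U_1\in\N$ with $U_1t\subseteq tV$ for
all $t\in T$. The set $\{x_a:a\in A\}\subseteq Q$ has cardinality
$\leq\kappa$, so there is $U\in\N$ with $Ux_a\subseteq x_aU_1$ for all
$a\in A$. Then, for all $a\in A$,
\[
Ua\subseteq x_aU_1t_ay_a\subseteq x_at_aVy_a=a\,y_a^{-1}Vy_a
\subseteq aV^5\subseteq aV_0. \qedhere
\]
\end{proof}

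\section{Results}
Let $G$ be a topological group. We call a cardinal $\mu$, finite or
infinite, \textit{admissible} if every neighborhood of $e$ contains a
Roelcke discrete set of cardinality $\mu$. Subsets of Roelcke discrete
sets are Roelcke discrete, so every cardinal below an admissible one is
admissible.

\begin{fact}\label{min}
Suppose that $\kappa$ is not admissible, and let $P\in\N$. Then there is
$Q\in\N$ with $Q^2\subseteq P$ such that the cardinality of every Roelcke
discrete subset of $Q^2$ is admissible and less than $\kappa$.
\end{fact}
\begin{proof}
Let $\rho\leq\kappa$ be the least cardinal that is not admissible. Some
neighborhood $R$ of $e$ contains no Roelcke discrete set of cardinality
$\rho$. Choose $Q\in\N$ with $Q^2\subseteq P\cap R$. Every Roelcke
discrete subset of $Q^2$ then has cardinality less than $\rho$.
\end{proof}

The following lemma merges many neutrality conditions into one. In its
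proof the elements $bz_i$ form a copy of the product
$\{z_i:i\in I\}\times B$. A small left translation may change the
coordinate $b$, but it cannot change the label $z_i$. This is the
counterpart of the action on $Z\times F(D)$ in \cite[Lemma~3.2]{Y}.

\begin{lem}\label{label}
Let $\kappa$ be an infinite cardinal, and let $P\in\N$ be such that every
subset of $P^2$ of cardinality $\leq\kappa$ is neutral. Let
$\{A_i:i\in I\}$ be a family of subsets of $P$, each of cardinality
$\leq\kappa$. If $|I|\leq\kappa$ and $|I|$ is admissible, then this
family is equineutral.
\end{lem}
\begin{proof}
Given $V_0\in\N$, choose $V\in\N$ with $V\subseteq P$ and
$V^5\subseteq V_0$. Put $A=\bigcup_{i\in I}A_i$. By Fact~\ref{net}~(1)
there is a $V$-separated set $B\subseteq A$ with $A\subseteq BV^2$. Let
$B_i=B\cap A_iV^2$. Since $V$ is symmetric,
\begin{equation}\label{approx}
A_i\subseteq B_iV^2\quad\text{and}\quad B_i\subseteq A_iV^2
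\quad\text{for each }i\in I.
\end{equation}

Choose $V_1\in\N$ with $V_1^2\subseteq V$. Since $|I|$ is admissible,
there are points $z_i\in V_1$, $i\in I$, and $W\in\N$ with
$W\subseteq V_1$ such that
\begin{equation}\label{labels}
Wz_iW\cap Wz_jW=\emptyset\quad\text{whenever }i\neq j.
\end{equation}
Put
\[
C=\bigcup_{i\in I}B_iz_i.
\]
Both $B$ and $C$ are subsets of $P^2$ of cardinality $\leq\kappa$, and so
they are neutral. Hence there is $U\in\N$ such that
\[
UB\subseteq BW\quad\text{and}\quad UC\subseteq CW.
\]

We claim that $UB_i\subseteq B_iW$ for every $i\in I$. Let $u\in U$ and
$b\in B_i$. By the first inclusion, $ub=b'w$ for some $b'\in B$ and
$w\in W$. By the second, $ubz_i=b''z_jw'$ for some $j\in I$, $b''\in B_j$
and $w'\in W$. Therefore
\[
b'(wz_i)=b''(z_jw').
\]
Both $wz_i$ and $z_jw'$ belong to $V_1^2\subseteq V$, and $B$ is
$V$-separated. It follows that $b'=b''$, and then that $wz_i=z_jw'$. By
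\eqref{labels}, $i=j$. Thus $b'\in B_i$, which proves the claim.

Combining the claim with \eqref{approx}, we obtain for every $i\in I$
\[
UA_i\subseteq UB_iV^2\subseteq B_iWV^2\subseteq A_iV^2WV^2
\subseteq A_iV^5\subseteq A_iV_0. \qedhere
\]
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $G$ be a topological group, $S$ a subset of $G$ with non-empty
interior, and $\kappa$ an infinite cardinal. If every subset of $S$ of
cardinality $\leq\kappa$ is neutral, then every subset of $S$ of
cardinality $\leq\kappa$ is thin.
\end{thm}
\begin{proof}
Choose $s\in S$ and $P\in\N$ with $sP^2\subseteq S$. Left translations
preserve neutrality, so every subset of $P^2$ of cardinality $\leq\kappa$
is neutral. Thus Lemma~\ref{label} applies to $P$. By Lemma~\ref{extend},
it is enough to find $Q\in\N$ such that
\[
\text{every subset of $Q$ of cardinality $\leq\kappa$ is thin.}
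\tag{$\ast$}
\]
There are two cases.

\vspace{5pt}
\noindent
\textit{Case} 1. \textit{$\kappa$ is admissible.}

If $A\subseteq P$ and $|A|\leq\kappa$, then $|A|$ is admissible. By
Lemma~\ref{label} the family $\{\{a\}:a\in A\}$ is equineutral, that is,
$A$ is thin. So $(\ast)$ holds with $Q=P$.

\vspace{5pt}
\noindent
\textit{Case} 2. \textit{$\kappa$ is not admissible.}

Let $Q$ be given by Fact~\ref{min}. To verify $(\ast)$, fix
$A\subseteq Q$ with $|A|\leq\kappa$, and fix $V_0\in\N$. Choose
$V,W\in\N$ with
\[
V\subseteq Q,\qquad V^5\subseteq V_0,\qquad W^2\subseteq V.
\]
By Fact~\ref{net}~(1) there is a $V$-separated set $B\subseteq A$ with
$A\subseteq BV^2$. Apply Fact~\ref{net}~(2) to $Q^2$ and a member of $\N$
whose square is contained in $W$. We get a Roelcke discrete set
$F\subseteq Q^2$ with
\[
Q^2\subseteq WFW.
\]
By the choice of $Q$, the cardinal $|F|$ is admissible and less than
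$\kappa$.

Fix a well-ordering $\prec$ of $B$. We encode it by a family of sets
indexed by $F$. If $b,c\in B$ and $b\prec c$, then $b^{-1}c\in Q^2$, so
$b^{-1}c=w_1fw_2$ for some $f\in F$ and $w_1,w_2\in W$. Choose one such
expression, and put $f(b,c)=f$ and $g(b,c)=bw_1$. Then
\begin{equation}\label{code}
g(b,c)\in bW\quad\text{and}\quad g(b,c)f(b,c)\in cW.
\end{equation}
For $f\in F$ let
\[
A_f=\{g(b,c): b,c\in B,\ b\prec c,\ f(b,c)=f\}.
\]
Note that $A_f\subseteq QW\subseteq Q^2\subseteq P$ and
$|A_f|\leq\kappa$. Also $F\subseteq P$.

We use Lemma~\ref{label} twice. Applied to $\{\{f\}:f\in F\}$, it gives
$W'\in\N$ with $W'\subseteq W$ and
\begin{equation}\label{Fthin}
W'f\subseteq fW\quad\text{for all }f\in F.
\end{equation}
Applied to $\{A_f:f\in F\}$, and combined with the neutrality of $B$, it
gives $U\in\N$ with
\begin{equation}\label{U}
UB\subseteq BW\quad\text{and}\quad UA_f\subseteq A_fW'
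\quad\text{for all }f\in F.
\end{equation}
Since $B$ is $V$-separated, for each $u\in U$ and $b\in B$ there is a
unique $\sigma_u(b)\in B$ such that
\[
ub\in\sigma_u(b)W.
\]

We show that each map $\sigma_u:B\to B$ is strictly increasing. Let
$b\prec c$, and write $g=g(b,c)$ and $f=f(b,c)$. By \eqref{U}, there are
$b_1\prec c_1$ in $B$ and $w\in W'$ such that
\[
f(b_1,c_1)=f\quad\text{and}\quad ug=g_1w,
\quad\text{where }g_1=g(b_1,c_1).
\]
By \eqref{code},
\[
ug\in ubW\subseteq\sigma_u(b)W^2
\quad\text{and}\quad
ug=g_1w\in b_1W^2.
\]
As $W^2\subseteq V$ and $B$ is $V$-separated, $\sigma_u(b)=b_1$.
Similarly, by \eqref{code} and \eqref{Fthin},
\[
ugf\in ucW\subseteq\sigma_u(c)W^2
\quad\text{and}\quad
ugf=g_1wf\in g_1fW\subseteq c_1W^2,
\]
so that $\sigma_u(c)=c_1$. Hence $\sigma_u(b)\prec\sigma_u(c)$.

A strictly increasing map of a well-ordered set into itself moves no
point downwards. Thus $b\preceq\sigma_u(b)$ for all $u\in U$ and
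$b\in B$. On the other hand, $ub\in\sigma_u(b)W$ implies
$u^{-1}\sigma_u(b)\in bW$, and $u^{-1}\in U$. Therefore
\[
b\preceq\sigma_u(b)\preceq\sigma_{u^{-1}}\bigl(\sigma_u(b)\bigr)=b.
\]
So every $\sigma_u$ is the identity, that is, $Ub\subseteq bW$ for all
$b\in B$.

Finally, let $a\in A$ and write $a=bv$ with $b\in B$ and $v\in V^2$. Then
\[
Ua\subseteq bWv=a\,v^{-1}Wv\subseteq aV^5\subseteq aV_0.
\]
Hence $A$ is thin. This proves $(\ast)$ in Case~2, and the theorem
follows.
\end{proof}

Part (1) of the next corollary answers Question~1.

\begin{cor}\label{equiv}
Let $G$ be a topological group.
\begin{enumerate}[leftmargin=*,label={\em(\arabic*)},parsep=0pt,topsep=5pt]
\item The following conditions are equivalent{\em:}
\begin{enumerate}[leftmargin=*,label={\em(\roman*)},parsep=0pt,topsep=5pt]
\item $G$ is balanced{\em;}
\item $G$ is strongly functionally balanced{\em;}
\item $G$ is functionally balanced.
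\end{enumerate}
\item For a set $S\subseteq G$ with non-empty interior, the following
conditions are equivalent{\em:}
\begin{enumerate}[leftmargin=*,label={\em(\roman*)},parsep=0pt,topsep=5pt]
\item $S$ is thin{\em;}
\item every left uniformly continuous function on $G$ is right uniformly
continuous along $S${\em;}
\item every bounded left uniformly continuous function on $G$ is right
uniformly continuous along $S${\em;}
\item every subset of $S$ is neutral.
\end{enumerate}
\item For an infinite cardinal $\kappa$, the following conditions are
equivalent{\em:}
\begin{enumerate}[leftmargin=*,label={\em(\roman*)},parsep=0pt,topsep=5pt]
\item every subset of $G$ of cardinality $\leq\kappa$ is thin{\em;}
\item every left uniformly discrete subset of $G$ of cardinality
$\leq\kappa$ is neutral.
\end{enumerate}
\end{enumerate}
\end{cor}
\begin{proof}
In (2), the implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) follow
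from the definitions, and (iii)$\Rightarrow$(iv) is Lemma~\ref{ps}. For
(iv)$\Rightarrow$(i), apply Theorem~\ref{main} with
$\kappa=|S|+\aleph_0$. Part (1) is the case $S=G$ of (2).

In (3), only (ii)$\Rightarrow$(i) needs proof. We first pass from
uniformly discrete sets to arbitrary ones, as in \cite{MP}. Let
$|A|\leq\kappa$ and $V\in\N$. Take a $V$-separated set $B\subseteq A$
with $A\subseteq BV^2$, and $U\in\N$ with $UB\subseteq BV$. Then
$UA\subseteq BV^3\subseteq AV^3$. So $A$ is neutral, and
Theorem~\ref{main} applies with $S=G$.
\end{proof}

Products of balanced groups are balanced, so the class of functionally
balanced groups is closed under arbitrary products.
Corollary~\ref{equiv} and Theorem~\ref{mp} also give the next result,
which was obtained in \cite{MP} for metrizable groups and for locally
connected groups.

\begin{cor}
Let $\mathfrak m$ be as in Theorem~\ref{mp}. Every subgroup of
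$\mathrm{Iso}(\mathbb U_{\mathfrak m})$ which has density $<\mathfrak m$
and property {\em(OB)} is balanced.
\end{cor}

We finish by showing that Theorem~\ref{main} fails for sets with empty
interior. The example is a semidirect product of the kind used in
\cite{PY,Y}. The topology on the acting group is the one studied in
\cite{B}.

\begin{exa}
Let $D$ be a countably infinite set and $\Gamma$ its group of
permutations. For a finite partition $\mathcal P$ of $D$, let
$\Gamma_{\mathcal P}$ consist of the permutations which map each member
of $\mathcal P$ onto itself. These subgroups form a base at the identity
for a Hausdorff group topology on $\Gamma$. The group $\Gamma$ acts on
the discrete free abelian group $A(D)$ by automorphisms, with open
stabilizers. Hence $G=\Gamma\ltimes A(D)$ is a topological group in which
the subgroups $\Gamma_{\mathcal P}$ form a base at $e$. In $G$ we have
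$\gamma\cdot d=\gamma(d)\cdot\gamma$ for $\gamma\in\Gamma$ and $d\in D$.

Every set $E\subseteq D$ is neutral in $G$. Indeed, given $\mathcal P$,
take a finite partition $\mathcal Q$ refining $\mathcal P$ such that $E$
is a union of members of $\mathcal Q$. Then
$\Gamma_{\mathcal Q}E\subseteq E\,\Gamma_{\mathcal P}$. However, $D$ is
not thin. Every finite partition $\mathcal Q$ has an infinite member, so
there are $\gamma\in\Gamma_{\mathcal Q}$ and $d\in D$ with
$\gamma(d)\neq d$. For these,
$\gamma\cdot d=\gamma(d)\cdot\gamma\notin d\,\Gamma$.
\end{exa}

\end{document}
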